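# Max-min beamforming converges by averaging: an elementary proof of the Huang–Tan–Rao theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Huang, Tan and Rao states that their joint beamforming and power control algorithm converges geometrically to the max-min optimum of a multicell downlink. The known proofs rest on nonlinear Perron–Frobenius theory. We give a short proof from first principles. After a power update, each user's inverse SINR is a weighted average of the previous ones, and the noise gives all these averages a common term. Their spread therefore shrinks by a fixed factor, and optimizing the beams preserves this. The proof uses no fixed-point theorem, projective metric, concavity or spectral theory. It also gives an explicit rate, which a short additional computation makes sharp.

## 1. The theorem

There are $M$ users ($M=JK$ in [1]). The channel from the base station serving user $m$ to user $n$ is $h_{mn}\in\mathbb C^N$, with $h_{mm}\ne0$. The noise powers $\sigma_m$, prices $w_m$, priorities $\beta_m$ and budget $\bar P$ are positive. For unit beams $U=(u_1,\dots,u_M)$ and positive powers $p,q$, the downlink and dual uplink signal-to-interference-plus-noise ratios (SINRs) are

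$$
\Gamma^{\rm PN}_m(p,U)=\frac{p_m|h_{mm}^\dagger u_m|^2}{N\sigma_m+\sum_{n\ne m}p_n|h_{nm}^\dagger u_n|^2},\qquad
\Gamma^{\rm DN}_m(q,U)=\frac{q_m|h_{mm}^\dagger u_m|^2}{Nw_m+\sum_{n\ne m}q_n|h_{mn}^\dagger u_m|^2}.
$$

The *downlink problem* is to maximize $\min_m\Gamma_m^{\rm PN}/\beta_m$ over $(p,U)$ with $w^{\mathsf T}p\le N\bar P$. The *uplink problem* is to maximize $\min_m\Gamma_m^{\rm DN}/\beta_m$ over $(q,U)$ with $\sigma^{\mathsf T}q\le N\bar P$.

Throughout, beams satisfy $h_{mm}^\dagger u_m\ne0$ for all $m$. Other beams give objective value zero, and the algorithm is undefined on them.

**Algorithm A** [1]. Start from any positive $p^0,q^0$ and any beams $U^0$. For $k=0,1,\dots$:

1. Set $q^{k+1}_m\propto q^k_m\,\beta_m/\Gamma_m^{\rm DN}(q^k,U^k)$, scaled so that $\sigma^{\mathsf T}q^{k+1}=N\bar P$.
2. Set $u_m^{k+1}\propto\big(w_m\mathrm{Id}+\frac1N\sum_{n\ne m}q_n^{k+1}h_{mn}h_{mn}^\dagger\big)^{-1}h_{mm}$, scaled to unit length.
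3. Set $p^{k+1}_m\propto p^k_m\,\beta_m/\Gamma_m^{\rm PN}(p^k,U^{k+1})$, scaled so that $w^{\mathsf T}p^{k+1}=N\bar P$.

All scaling factors are positive. Fix any $S>0$ that bounds the interference-to-noise ratios, and define $\theta$:

$$
\frac{\bar P\,\|h_{mn}\|^2}{w_m\sigma_n}\le S\quad(m\ne n),\qquad \theta=\frac S{S+1}.
$$

> **Theorem.** The two problems have maximizers $(p^*,U^*)$ and $(q^*,U^*)$, with the same beams and the same value. These are unique up to the phases of the beams, which we fix by $h_{mm}^\dagger u_m^*>0$. From every starting point,
> $$\|q^k-q^*\|+\|U^k-U^*\|=O(\theta^k),\qquad \|p^k-p^*\|=O(k\theta^k).$$

Since $k\theta^k=O(\eta^k)$ for every $\eta\in(\theta,1)$, all three sequences converge geometrically to the optimum. This is Theorem 1 of [1].

### Previous proofs

The theorem extends single-cell results of Tan, Chiang and Srikant [2] and of Cai, Quek and Tan [3]. A multicell version also appears in [4]. The proof in [1] takes the concavity of the optimized uplink map from [3] and applies Krause's concave Perron–Frobenius theorem [5]. Krause's theorem in turn rests on contraction in Hilbert's projective metric. To identify the limit with the downlink optimum, [1] uses the linear Perron–Frobenius theorem and the known fact that optimal weighted SINRs are equal.

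The simplest later treatment I know follows the same plan. Nuzman's theorem [6] gives convergence of the normalized uplink iteration, Krause's theory gives the geometric rate, and a separate duality argument passes to the downlink. See [7] for a recent account. For the unnormalized iteration, Piotrowski and Cavalcante [8] obtain geometric convergence through Thompson's metric.

### What is new

The contribution is a proof that needs none of this theory.

| Task | Existing route | Here |
|---|---|---|
| Existence of the limit and its rate | Concavity and Krause's theorem (projective contraction, completeness, fixed point, comparison with a norm) | The averaging identity (4) and a geometric series |
| Duality and optimality | Linear Perron–Frobenius theory or Lagrange duality | The identity $x^{\mathsf T}G^{\mathsf T}y=y^{\mathsf T}Gx$ and a comparison of ratios |

The proof also covers a point omitted in [1]. There the downlink iteration is analysed with the beams frozen at $U^*$, whereas the algorithm changes them at every step. Section 4 then improves $\theta$ to $S/(S+2)$ and shows that this is the best possible factor in terms of $S$. To my knowledge, this sharp rate for Algorithm A is new.

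The underlying ideas are classical. Shrinking a range by averaging goes back to Markov and Doeblin, and bracketing an eigenvalue between ratios to Collatz; see [9]. Comparing two successive minimizers is the device behind Odoni's bounds for value iteration [10]. Step 3 below uses the usual power-balance computation of uplink–downlink duality (cf. [11]) and an extremal-ratio comparison as in [12]. No result from these works is assumed.

## 2. Rescaling

Measure powers as fractions of the budget:

$$
x_m=\frac{\sigma_mq_m}{N\bar P},\qquad y_m=\frac{w_mp_m}{N\bar P},\qquad a_{mn}=\sqrt{\frac{\bar P}{w_m\sigma_n}}\;h_{mn}.
$$

For beams $V$, put $c_m(V)=\beta_m/|a_{mm}^\dagger v_m|^2$. Let $G=G(V)$ have zero diagonal and off-diagonal entries $g_{mn}=|a_{mn}^\dagger v_m|^2\in[0,S]$. Call $\beta_m/\Gamma_m$ the *cost* of user $m$. By substitution, the uplink and downlink costs are

$$
r_m(x,V)=c_m(V)\,\frac{1+(Gx)_m}{x_m},\qquad
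s_m(y,V)=c_m(V)\,\frac{1+(G^{\mathsf T}y)_m}{y_m}. \tag{1}
$$

Each problem asks us to minimize the largest cost, using powers of sum at most $1$. Each power update multiplies the powers by their costs and normalizes the sum to $1$.

The beam update is $U^{k+1}=U(x^{k+1})$, where

$$
u_m(x)=\frac{R_m^{-1}a_{mm}}{\|R_m^{-1}a_{mm}\|},\qquad R_m=\mathrm{Id}+\sum_{n\ne m}x_na_{mn}a_{mn}^\dagger .
$$

Now $r_m(x,V)=\beta_m\,v_m^\dagger R_mv_m/(x_m|a_{mm}^\dagger v_m|^2)$. Hence the Cauchy–Schwarz inequality $|a^\dagger v|^2\le(a^\dagger R^{-1}a)(v^\dagger Rv)$ gives

$$
r_m(x,V)\ge r_m(x,U(x)),\quad\text{with equality only if $v_m=u_m(x)$ up to phase.} \tag{2}
$$

For $k\ge1$, whatever the start, $x^k$ and $y^k$ are positive probability vectors and $U^k=U(x^k)$.

The iterates also stay away from zero. Since $R_m$ is positive definite, $U(x)$ is smooth and $a_{mm}^\dagger u_m(x)>0$ on the compact set of all probability vectors. So for $k\ge1$ the unnormalized new powers, $c_m(1+(Gx^k)_m)$ and $c_m(1+(G^{\mathsf T}y^k)_m)$, lie between two positive constants. Consequently there is an $\varepsilon>0$ such that

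$$
\text{for $k\ge1$, all $x^k_m$, all $y^k_m$ and all normalizing sums are at least $\varepsilon$.} \tag{3}
$$

Probability vectors with entries at least $\varepsilon$ form a compact convex set. For $x,y$ in this set, the functions $U(x)$, $r(x,U(x))$ and $s(y,U(x))$ are smooth, hence Lipschitz.

## 3. The proof

The *range* of a vector $\rho$ is the interval $[\min_m\rho_m,\max_m\rho_m]$. We write $|I|$ for the length of an interval $I$.

**Averaging lemma.** *Let $z$ be a positive probability vector and $W$ a choice of beams. Let the costs $\rho=r(z,W)$ have range $I$. Put*

$$
\lambda=\sum_nz_n\rho_n,\qquad z'_m=\frac{z_m\rho_m}{\lambda},\qquad I'=\lambda+\theta(I-\lambda),
$$

*so that $z'$ is the updated power vector and $I'\subseteq I$ has length $\theta|I|$. Then $\|z'-z\|_1\le|I|/\lambda$, and for all beams $V$ and all $m$,*

$$
r_m(z',V)=\frac{r_m(z,V)}{r_m(z,W)}\,A_m(V)\qquad\text{with }A_m(V)\in I'. \tag{4}
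$$

*The same holds with $s$ in place of $r$.*

*Proof.* Since $\lambda\in I$, we have $\|z'-z\|_1=\sum_m z_m|\rho_m-\lambda|/\lambda\le|I|/\lambda$.

Substituting $z'$ into (1), with $G=G(V)$, gives (4) with

$$
A_m(V)=\frac{\lambda+\sum_ng_{mn}z_n\rho_n}{1+\sum_ng_{mn}z_n}. \tag{5}
$$

This is a weighted average of $\lambda$ and the numbers $\rho_n\in I$. Since $\sum_ng_{mn}z_n\le S$, the weight on $\lambda$ is at least $1/(1+S)=1-\theta$. Hence $A_m(V)\in(1-\theta)\lambda+\theta I=I'$. For $s$, replace $G$ by $G^{\mathsf T}$. ∎

### Step 1. Uplink powers and beams

For $k\ge1$, let $I_k$ be the range of $r(x^k,U^k)$. Apply the lemma with $z=x^k$ and $W=U^k$. By (2), the fraction in (4) is at least $1$ for every $V$, and it equals $1$ for $V=U^k$. Using (2) once more, now at $x^{k+1}$, we get

$$
A_m(U^{k+1})\;\le\;r_m(x^{k+1},U^{k+1})\;\le\;r_m(x^{k+1},U^k)\;=\;A_m(U^k).
$$

Both ends lie in $I_k'$, so $|I_{k+1}|\le\theta|I_k|$.

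By the lemma and (3), $\|x^{k+1}-x^k\|_1=O(\theta^k)$. Summing the geometric series shows that $x^k$ has a limit $x^*>0$, with error $O(\theta^k)$. Since $U(\cdot)$ is Lipschitz, $U^k$ tends to $U^*=U(x^*)$ at the same rate. Since $|I_k|\to0$, all the costs $r_m(x^*,U^*)$ equal one number $\lambda^*$.

### Step 2. Downlink powers

For $k\ge 1$, let $e_k$ be the length of the range of $s(y^k,U^{k+1})$. By the lemma with $V=W=U^{k+1}$, the range of $s(y^{k+1},U^{k+1})$ has length at most $\theta e_k$. Replacing $U^{k+1}$ by $U^{k+2}$ moves each cost by $O(\|x^{k+2}-x^{k+1}\|)=O(\theta^k)$. Thus

$$
e_{k+1}\le\theta e_k+O(\theta^k).
$$

Dividing by $\theta^{k+1}$ and summing gives $e_k=O(k\theta^k)$. As in Step 1, $y^k$ has a limit $y^*>0$, with error $O(k\theta^k)$, and all the costs $s_m(y^*,U^*)$ equal one number $\mu^*$.

### Step 3. The limits are the unique optima

We need two observations. First, (1) and $x^{\mathsf T}G^{\mathsf T}y=y^{\mathsf T}Gx$ give, for all positive $x,y$ and all beams $V$,

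$$
\sum_m\frac{x_my_m}{c_m(V)}\big(s_m(y,V)-r_m(x,V)\big)=\sum_mx_m-\sum_my_m. \tag{6}
$$

At $(x^*,y^*,U^*)$ this shows that $\mu^*=\lambda^*$.

Second, let $z\ne z^*$ be positive vectors with $\sum_m z_m\le\sum_m z^*_m$, and let $m$ minimize $z_m/z_m^*$. Then $1/z_m>1/z^*_m$, and $z_n/z_m\ge z_n^*/z^*_m$ for all $n$. By (1), for every $V$,

$$
r_m(z,V)>r_m(z^*,V)\quad\text{and}\quad s_m(z,V)>s_m(z^*,V). \tag{7}
$$

*Uplink.* Suppose $(x,V)$ is feasible and all its costs are at most $\lambda^*$. By (2), $r_m(x^*,V)\ge\lambda^*$ for all $m$, so (7) forces $x=x^*$. Equality then holds in (2), so $V=U^*$ up to phases.

*Downlink.* Suppose $(y,V)$ is feasible and all its costs are at most $\lambda^*$. In (6) with $x=x^*$, the right side is nonnegative. Every term on the left is nonpositive, because

$$
s_m(y,V)\le\lambda^*\le r_m(x^*,V).
$$

So all these inequalities are equalities. Now (2) gives $V=U^*$ up to phases, and (7) gives $y=y^*$.

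In each problem, then, any feasible point at least as good as the limit is the limit itself, up to phases. Both optimal values equal $1/\lambda^*$. Undoing the rescaling proves the theorem. ∎

## 4. Two complements

Neither is needed for the proof above.

### The sharp rate

**Proposition.** *The theorem holds with $\theta=S/(S+2)$, and with no smaller factor depending only on $S$.*

The computation is the one behind the Birkhoff–Hopf contraction coefficient; see [13].

*Proof.* The proof of the theorem uses only that all the numbers $A_m(V)$ lie in one interval of length at most $\theta|I|$. Write $I=[\alpha,\omega]$. We may assume $\alpha<\omega$, so that $t=(\lambda-\alpha)/(\omega-\lambda)\in(0,\infty)$. Put $L=1+S$.

By (5), $A=A_m(V)$ is the average of the $\rho_n$ with weights proportional to $(1+g_{mn})z_n$. Since $1\le 1+g_{mn}\le L$,

$$
\frac{A-\alpha}{\omega-A}=\frac{\sum_n(1+g_{mn})z_n(\rho_n-\alpha)}{\sum_n(1+g_{mn})z_n(\omega-\rho_n)}\in[t/L,\;Lt].
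$$

Thus $(A-\alpha)/|I|$ lies between $t/(L+t)$ and $Lt/(1+Lt)$. The difference of these two numbers is

$$
\frac{L^2-1}{L^2+1+L(t+1/t)}\le\frac{L-1}{L+1}=\frac S{S+2}.
$$

For sharpness, take $M=2$, $N=1$, $\bar P=S$, and all $h_{mn},w_m,\sigma_m,\beta_m$ equal to $1$. For a probability vector $x^k$, the update is $x_1^{k+1}=(1+Sx_2^k)/(2+S)$. Equivalently,

$$
x_1^{k+1}-\tfrac12=-\frac S{S+2}\left(x_1^k-\tfrac12\right).
$$

The downlink powers satisfy the same recursion. ∎

### The other convergence theorems of [1]

Theorems 2 and 3 of [1] assert that two large-system iterations, Algorithms C and D, converge geometrically to their max-min optima. Both follow from Step 1 and the uplink half of Step 3. For the powers, those arguments need only costs of the form (1) in which:

- the $g_{mn}$ are nonnegative and bounded;
- the $c_m$ lie between positive constants along the iteration;
- each user has a "beam" that minimizes its cost and depends continuously on the powers.

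Algorithm D iterates a fixed affine map with positive constant terms and nonnegative coefficients, and normalizes a weighted sum. After rescaling, this is the case of a single available beam.

Algorithm C is the normalized iteration of

$$
q_m\mapsto\frac{\beta_m}{d_{mm}}\Big(w_m+\frac1N\sum_{n\ne m}\frac{d_{mn}q_n}{1+\phi_md_{mn}q_n}\Big),
$$

with fixed positive $d_{mn}$ and $\phi_m$. For $\xi\ge0$,

$$
\frac{\xi}{1+\phi\xi}=\min_{0\le t\le1}\Big(t^2\xi+\frac{(1-t)^2}{\phi}\Big),
$$

with minimizer $t=1/(1+\phi\xi)$. So the vector $(t_n)_{n\ne m}$ serves as user $m$'s beam. For each such vector, the bracket is affine in $q$, with bounded nonnegative coefficients and a constant term in $[w_m,\;w_m+M/(N\phi_m)]$. Rescaling $q$ to $x$ and factoring out the constant term gives the form (1) with the three required properties.

## References

1. Y. Huang, C. W. Tan and B. D. Rao, Joint beamforming and power control in coordinated multicell: max-min duality, effective network and large system transition, *IEEE Trans. Wireless Commun.* 12 (2013); arXiv:1303.2774.
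2. C. W. Tan, M. Chiang and R. Srikant, Maximizing sum rate and minimizing MSE on multiuser downlink: optimality, fast algorithms and equivalence via max-min SINR, *IEEE Trans. Signal Process.* 59 (2011).
3. D. W. H. Cai, T. Q. S. Quek and C. W. Tan, A unified analysis of max-min weighted SINR for MIMO downlink system, *IEEE Trans. Signal Process.* 59 (2011), 3850–3862.
4. D. W. H. Cai, T. Q. S. Quek, C. W. Tan and S. H. Low, Max-min weighted SINR in coordinated multicell MIMO downlink, *Proc. WiOpt*, 2011.
5. U. Krause, Concave Perron–Frobenius theory and applications, *Nonlinear Anal.* 47 (2001), 1457–1466.
6. C. J. Nuzman, Contraction approach to power control, with non-monotonic applications, *Proc. IEEE GLOBECOM*, 2007.
7. L. Miretti, R. L. G. Cavalcante and S. Stańczak, Two-timescale joint power control and beamforming design with applications to cell-free massive MIMO, arXiv:2312.02080.
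8. T. Piotrowski and R. L. G. Cavalcante, The fixed point iteration of positive concave mappings converges geometrically if a fixed point exists: implications to wireless systems, arXiv:2110.11055.
9. E. Seneta, *Non-negative Matrices and Markov Chains*, 2nd ed., Springer, 1981.
10. A. R. Odoni, On finding the maximal gain for Markov decision processes, *Oper. Res.* 17 (1969), 857–860.
11. M. Schubert and H. Boche, Solution of the multiuser downlink beamforming problem with individual SINR constraints, *IEEE Trans. Veh. Technol.* 53 (2004), 18–28.
12. R. D. Yates, A framework for uplink power control in cellular radio systems, *IEEE J. Sel. Areas Commun.* 13 (1995), 1341–1347.
13. B. Lemmens and R. Nussbaum, Birkhoff's version of Hilbert's metric and its applications in analysis, arXiv:1304.7921.
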